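\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}

\def\cl{{\rm cl}}
\def\acl{{\rm acl}}
\def\Cb{{\rm Cb}}
\def\C{\mathcal{C}}
\def\Cbar{\bar{\mathcal{C}}}
\def\G{\mathcal{G}}
\def\P{\mathcal{P}}
\def\V{\mathcal{V}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1\/}}

\begin{document}

\title[Hrushovski constructions beyond flatness]{The geometry of Hrushovski constructions beyond flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct CM-trivial strongly minimal sets which interpret no infinite group and whose geometries are not flat. For every $n$, local isomorphism is Borel complete on those which are flat for families of at most $n$ closed sets. The method also embeds triple systems of large girth in such geometries, and produces nearly extremal incidence configurations in strongly minimal sets without groups.
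\end{abstract}

\maketitle

\section{Introduction}

This paper is about the range of geometries carried by strongly minimal sets which interpret no infinite group. We show that these geometries cannot be classified, even if the theory is CM-trivial and satisfies any prescribed bounded part of Hrushovski's flatness condition. We begin with the relevant definitions and earlier results.

The geometry of a strongly minimal theory is the geometry $G(M)$ of its countable saturated model $M$. Two geometries are \textit{locally isomorphic} if they have isomorphic localizations over finite sets. For finite-dimensional closed sets $F_1,\ldots,F_k$ put $F_S=\bigcap_{i\in S}F_i$ and
\[\Delta(F_1,\ldots,F_k)=\sum_{\emptyset\neq S\subseteq\{1,\ldots,k\}}(-1)^{|S|+1}d(F_S).\]
A geometry is \textit{$n$-flat} if $d(\bigcup_i F_i)\leq\Delta(F_1,\ldots,F_k)$ whenever $k\leq n$. It is \textit{flat} if this holds for all $n$. Every geometry is $2$-flat. The following are known.

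\begin{enumerate}
\item[(1)] Hrushovski's strongly minimal sets are flat. Flatness implies that the theory is CM-trivial and interprets no infinite group (Section 4.2 of \cite{EH}).
\item[(2)] Up to local isomorphism, the examples in \cite{EH} have only countably many geometries $\G_3,\G_4,\ldots,\G_\infty$ (Evans and Ferreira \cite{EF1,EF2}). The corresponding pregeometries have a common $\omega$-stable theory (Mermelstein \cite{Me}).
\item[(3)] Every flat pregeometry comes from a predimension of the form `points minus relations' (\cite{Ev} in the finite case, \cite{Me} in general). So its finite subgeometries are gammoids, and are representable over every infinite field.
\end{enumerate}

Evans and Ferreira remark on how few geometries the method seems to produce, and ask for a characterization of the $\G_k$ by a geometric condition together with homogeneity. For the wider classification problem see \cite{Ha}. As far as we know, all published CM-trivial strongly minimal sets without groups are flat. One might therefore hope for a converse to (1), with a classification to follow. Our main result (Theorem \ref{main}) rules this out. For every $n\geq2$:

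\begin{enumerate}
\item[(4)] There is a CM-trivial strongly minimal set in a finite language, interpreting no infinite group, whose geometry is $n$-flat but has no $(n+1)$-flat localization over a finite set.
\item[(5)] If countable languages are allowed, isomorphism of countable graphs is Borel reducible to both isomorphism and local isomorphism of such geometries.
\end{enumerate}

With groups allowed, Borel completeness is easy, since projective geometries remember their fields and fields are Borel complete \cite{FS}. In (5) it occurs with no algebraic structure, and arbitrarily close to flatness.

A second application of the construction shows that the finite pieces of these structures can also be wild.

\begin{enumerate}
\item[(6)] Every finite triple system of large girth, viewed as a geometry of dimension $3$, embeds in the geometry of a CM-trivial strongly minimal set without groups. Some of these geometries embed in no projective geometry over a field (Corollary \ref{planes}).
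\item[(7)] For $s\geq2$ and $\eta>0$, some flat strongly minimal set defines a $K_{s,s'}$-free bipartite graph, for some $s'$, with $q\times q$ subgraphs having at least $q^{2-1/s-\eta}$ edges for arbitrarily large $q$. It has no distal expansion (Theorem \ref{incidence}).
\end{enumerate}

The exponent in (7) is within $\eta$ of the K\H{o}v\'ari--S\'os--Tur\'an upper bound. By contrast, Chernikov and Starchenko \cite{CS2} prove linear Zarankiewicz bounds and the strong Erd\H{o}s--Hajnal property for Hrushovski's original examples. In o-minimal structures, the failure of almost linear bounds detects a field \cite{BCSTT} (see also \cite{Wa}). By (7), in strongly minimal structures it does not even detect a group.

The construction uses a predimension $\delta$ in which some relations have positive weight. Such a function need not be submodular. We therefore introduce a second, conventional predimension $\sigma$, and use $\delta$ only on sets which are self-sufficient for $\sigma$. The essential point to check in each application is that closing a suitable set with respect to $\sigma$ lowers $\delta$.

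The closest precedent is the work of M\"uller and Tent \cite{MT}, who obtain finite Morley rank from a non-submodular predimension. Their structures are not CM-trivial. Our collapse follows the outline of \cite{EH} (see also \cite{Zi}). We recall the idea of grading flatness by $n$ from work of Mermelstein connected with \cite{Me}. Section 4 was suggested by Gromov's use of small cancellation to embed graphs of large girth in groups \cite{Gr}.

Thus the scarcity of geometries in (2) is not explained by CM-triviality, by the absence of groups, or by flatness for boundedly many closed sets. We do not address the classification of the geometries which are exactly flat. It would be interesting to know whether $\eta$ can be removed from (7) without introducing a field.

\section{Hrushovski constructions with signed weights}\label{sec2}

We assume familiarity with basic stability theory and with generic structures of amalgamation classes. The rest of the construction is given in full.

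\subsection{Complexes and weights}

Let $L$ be a countable relational language. Each $R\in L$ comes with finitely many \textit{face rules} $R(\bar x)\to R'(\bar x')$, where $\bar x'$ lists a proper subset of the variables $\bar x$. A \textit{complex} is an $L$-structure which obeys these rules and in which relations hold only of tuples of distinct elements. Its \textit{cells} are its points and the atomic facts $R(\bar a)$ true in it. The \textit{faces} of $R(\bar a)$ are the points of $\bar a$ and the facts derived from it by the rules.

We identify a complex with its set of cells. A \textit{subcomplex} is a set of cells closed under taking faces. It need not be an induced substructure, and \textit{embedding} means isomorphism onto a subcomplex. We write $[U]$ for the subcomplex generated by $U$. If $A\subseteq B$ are subcomplexes and $B\setminus A$ is finite, then $B$ is a \textit{finite extension} of $A$.

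Each $R\in L$ has two integer weights $\sigma(R)$ and $\delta(R)$, which are inherited by its cells. Both weights of a point are $1$. For a finite set $U$ of cells, $\sigma(U)$ and $\delta(U)$ are the sums of the weights, so both functions satisfy inclusion-exclusion. Put $\delta(B/A)=\delta(B\setminus A)$, and likewise for $\sigma$.

A subcomplex $A$ of $E$ is \textit{admissible}, written $A\preceq E$, if $\sigma(B/A)\geq0$ for all finite extensions $B$ of $A$ in $E$. Equivalently, $\sigma(X\setminus A)\geq0$ for all finite subcomplexes $X$. From the second form, $A\preceq E$ implies $A\cap B\preceq B$ for every subcomplex $B$, and $\preceq$ is transitive. Hence intersections of two admissible subcomplexes are admissible. \textit{From now on all complexes are required to satisfy $\emptyset\preceq E$.}

If $W$ is a finite extension of some $A\preceq E$, then any finite extension $W'$ of $W$ minimizing $\sigma(W'/A)$ is admissible. If $W$ is not admissible, then $\sigma(W'/W)<0$. Call a subcomplex $W$ \textit{tame} if it is admissible or has an admissible finite extension $W'$ with $\delta(W'/W)<0$.

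Some symbols are designated as \textit{edges} and some others as \textit{blocks}, and we use the same words for their cells. The edges of a block are those of its faces which are edges. Each block symbol $P$ has an integer $\theta(P)\geq1$. A set $U$ of cells of $E$ is \textit{thin} if every block $P$ of $E$ with $P\notin U$ has at most $\theta(P)$ edges in $U$.

\begin{ass}\label{ass}
The following hold, for all complexes $E$.
\begin{enumerate}
\item[(i)] Each $R\in L$ has $\sigma(R)<0$, or $\sigma(R)=0$ and $\delta(R)<0$.
\item[(ii)] Admissible subcomplexes are thin.
\item[(iii)] Given $k$ and a finite set $L_0$ of edge symbols, only finitely many block symbols $P$ with $\theta(P)<k$ have more than $\theta(P)$ edges with symbols in $L_0$.
\item[(iv)] If $A\preceq E$, $U$ is finite and thin, and $A\cup U$ is a subcomplex, then $A\cup U$ is tame.
\end{enumerate}
\end{ass}

We assume this for the rest of the section. Parts (ii) and (iii) have three immediate consequences.
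\begin{enumerate}
\item[(T1)] If $A\subseteq B\preceq E$ are subcomplexes, then $B\setminus A$ is thin.
\item[(T2)] If $U\subseteq B\preceq E$, then $U$ is thin in $B$ iff it is thin in $E$.
\item[(T3)] For a finite complex $Z$ and $U\subseteq Z$, a single formula says of an embedding of $Z$ that the image of $U$ is thin.
\end{enumerate}

\subsection{Self-sufficiency and pregeometries}

Say that $A$ is \textit{self-sufficient} in $E$, and write $A\leq E$, if $A\preceq E$ and $\delta(B/A)\geq0$ for every admissible finite extension $B$ of $A$.

\begin{lem}\label{ss}
\begin{enumerate}
\item[(i)] If $A\leq E$ and $W$ is a tame finite extension of $A$, then $\delta(W/A)\geq0$. Equality implies $W\leq E$.
\item[(ii)] $A\leq E$ iff $A\preceq E$ and $\delta(X\setminus A)\geq0$ for all finite subcomplexes $X$ with $X\setminus A$ thin.
\item[(iii)] If $A\leq E$ and $B\preceq E$, then $A\cap B\leq B$. The relation $\leq$ is transitive, and the intersection of two self-sufficient subcomplexes is self-sufficient.
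\item[(iv)] If $A\leq E$, then $A$ is an induced substructure, and each finite extension of $A$ lies in a self-sufficient finite extension.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $W$ is not admissible, tameness gives an admissible $W'$ with $\delta(W/A)>\delta(W'/A)\geq0$. For admissible $W$ both statements follow from the definition.

(ii) Necessity follows from (i) and \ref{ass}(iv). For sufficiency, given an admissible finite extension $B$ of $A$, take $X=[B\setminus A]$ and use (T1).

(iii) The first statement follows from (ii) and (T2). Let $A\leq B\leq E$ and let $X\preceq E$ be a finite extension of $A$. Then $X\cap B\preceq B$, so $\delta(X\cap B/A)\geq0$. By (T1), $B\cup X$ is tame, so $\delta(X\setminus B)\geq0$. Adding these gives transitivity, and the statement about intersections follows.

(iv) If $A$ is not induced, some cell $c\notin A$ other than a point has all its faces in $A$. By \ref{ass}(i), $\sigma(c)=0$ and $\delta(c)<0$. Then $A\cup\{c\}$ is admissible, contradicting $A\leq E$. For the last statement, minimize $\delta(B/A)$ over the admissible finite extensions $B$ of $A$ which contain the given one.
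\end{proof}

Let $\Cbar$ be the class of complexes with $\emptyset\leq E$, and $\C$ the class of its finite members. By Lemma \ref{ss} and (T3), $\Cbar$ is an elementary class. So is the class of pairs $(E,A)$ with $A\leq E\in\Cbar$, where $A$ is named by a unary predicate. Likewise, self-sufficiency of a finite subcomplex depends only on its type.

In $E\in\Cbar$, each finite set $X$ of points lies in a smallest self-sufficient subcomplex $X^*$, which is finite. Put $d(X)=\delta(X^*)$. This is the least value of $\delta$ on finite admissible subcomplexes containing $X$, and it is unchanged in self-sufficient extensions of $E$. For a subcomplex $W$, $d(W)$ refers to its set of points. The definition of tameness gives:
\begin{equation}\label{tame}
\text{if $W$ is finite and tame, then } d(W)\leq\delta(W), \text{ with equality iff } W\leq E.
\end{equation}
The union of two finite self-sufficient subcomplexes is tame, by (T1). So is the union of one of them with a point. Hence $d$ is submodular and $d(X)\leq d(Xa)\leq d(X)+1$. Thus $d$ is the dimension function of a pregeometry, with closure $\cl$. We regard closed sets as induced subcomplexes.

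If $B\leq E$ is finite and $F$ is closed, then $(B\cap F)^*$ lies in both $B$ and $F$, so $B\cap F\leq E$. Given finite-dimensional closed sets $F_1,\ldots,F_k$, choose a finite $B\leq E$ containing a basis of each $F_S$, and call the $B_i=B\cap F_i$ a system of \textit{traces}. We may take $B$ to contain any given finite set. We have $\delta(\bigcap_{i\in S}B_i)=d(F_S)$, and therefore
\begin{equation}\label{trace}
\delta(B_1\cup\cdots\cup B_k)=\Delta(F_1,\ldots,F_k).
\end{equation}
So the flatness inequality for the $F_i$ holds whenever $\bigcup_iB_i$ is tame.

Say that $X'\subseteq X$ is \textit{closed in} $X$ if $X'=X\cap\cl(X')$.

\begin{lem}\label{meet}
If $X\leq E\in\Cbar$ is finite and $X_1,\ldots,X_k$ are closed in $X$, then $\bigcap_i\cl(X_i)=\cl(\bigcap_iX_i)$.
\end{lem}

\begin{proof}
Take traces $B_i$ of the $\cl(X_i)$ with $X\subseteq B$. Then $X\cap B_i=X_i$ and $\delta(B_i)=\delta(X_i)$, so $X\cup B_i\leq E$. Hence $X\cup\bigcap_iB_i\leq E$. This lies in $\cl(X)$, so it has the same value of $\delta$ as $X$. It follows that $\delta(\bigcap_iB_i)=\delta(\bigcap_iX_i)$, as required.
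\end{proof}

\subsection{Amalgamation classes}

Suppose $E=N\cup Z$ is a union of subcomplexes and $Y=N\cap Z$. The map $W\mapsto W\cap Z$ takes the subcomplexes between $N$ and $E$ bijectively to those between $Y$ and $Z$, and preserves set differences. So it preserves admissibility and self-sufficiency.

In particular, let $Y\leq Z$ and let $Y$ be \textit{any} subcomplex of $N$. The \textit{free amalgam} $N\otimes_YZ$ is the disjoint union of $N$ and $Z$ over $Y$, with no further cells. Then $N\leq N\otimes_YZ$, and if $N\in\Cbar$ the amalgam is in $\Cbar$.

A proper finite extension $Y\leq Z$ is \textit{minimal} if no $X\leq Z$ lies strictly between $Y$ and $Z$. It is \textit{simply algebraic} if also $\delta(Z/Y)=0$. In that case $\delta(X/Y)>0$ for all admissible $X$ strictly between $Y$ and $Z$. It is \textit{msa} (minimally simply algebraic) if in addition $Z=[Z\setminus Y]$. We do not require $Z\in\C$ here. By the first paragraph, every simply algebraic $A\leq B$ has the form $A\leq A\otimes_YZ$, with $Z=[B\setminus A]$ and $Y\leq Z$ msa.

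A minimal extension $A\leq B$ in $\C$ which is not simply algebraic consists of one new point and no other new cell. Indeed, for a point $b\in B\setminus A$ we have $(Ab)^*=B$. So $d(Ab)=\delta(B)\geq\delta(A\cup\{b\})$, and (\ref{tame}) gives $A\cup\{b\}\leq B$.

Let $Y\leq Z$ be msa and let $Y$ be a subcomplex of $E$. A \textit{copy} of $Z$ over $Y$ is the image $Z'$ of an embedding which fixes $Y$, \textit{such that $Z'\setminus Y$ is thin}. Copies are \textit{disjoint} if the sets $Z'\setminus Y$ are. By (T3) these are first-order notions.

\begin{lem}\label{dich}
If $Y\subseteq A\leq E$ and $Z'$ is a copy of $Z$ over $Y$, then either $Z'\subseteq A$, or $Z'\cap A=Y$ and $A\cup Z'\leq E$.
\end{lem}

\begin{proof}
The subcomplex $A\cup Z'$ is tame, and $X=A\cap Z'$ is admissible in $Z'$. Thus $0\leq\delta(Z'\setminus A)=-\delta(X/Y)\leq0$. So $X$ is $Y$ or $Z'$, and $A\cup Z'\leq E$ by Lemma \ref{ss}(i).
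\end{proof}

Say that a subcomplex $B$ \textit{splits} the copy $Z'$ if it meets $Z'\setminus Y$ but does not contain $Z'$.

\begin{lem}\label{split}
For each msa $Y\leq Z$ there is a least integer $\nu(Y,Z)\geq0$ with the following property. Whenever $B\leq E\in\Cbar$ and $Y$ is embedded in $E$, at most $\nu(Y,Z)$ members of any family of disjoint copies of $Z$ over $Y$ are split by $B$.
\end{lem}

\begin{proof}
Otherwise compactness gives $B\leq E\in\Cbar$ splitting infinitely many disjoint copies over the same $Y$. Take a finite extension $B'\leq E$ of $B$ containing $Y$. By Lemma \ref{dich}, all these copies lie in $B'$. Each is generated by its cells outside $Y$, so one of those cells lies in $B'\setminus B$. But this set is finite.
\end{proof}

Let $\mu$ be an integer-valued function on isomorphism types of msa extensions, with $\mu\geq2\nu$. Let $\Cbar_\mu$ consist of the $E\in\Cbar$ which never have more than $\mu(Y,Z)$ disjoint copies of $Z$ over an embedded $Y$. Its finite members form $\C_\mu$. The class $\Cbar_\mu$ is elementary and contains the structures with no relations. By (T2) it is closed under self-sufficient subcomplexes and unions of $\leq$-chains.

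\begin{lem}[Amalgamation Lemma]\label{amal}
Suppose $A\leq B_1,B_2\in\Cbar_\mu$ and $E=B_1\otimes_AB_2\notin\Cbar_\mu$. Then there are an msa $Y\leq Z$ with $Y\subseteq A$, and copies $Z_i\subseteq B_i$ of $Z$ over $Y$, such that $Z_i\cap A=Y$ and $A\cup Z_i\leq B_i$ for $i=1,2$.
\end{lem}

\begin{proof}
We have $B_1,B_2\leq E\in\Cbar$, and $E$ has $\mu(Y,Z)+1$ disjoint copies of some $Z$ over $Y$. One of them is split by neither $B_1$ nor $B_2$, so it lies in one of these, say $B_1$. Then $Y\subseteq B_1$. Not all the copies lie in $B_1$, so by Lemma \ref{dich} some copy $Z_2$ has $Z_2\setminus Y\subseteq B_2\setminus A$. As $Z_2=[Z_2\setminus Y]$, it follows that $Y\subseteq B_2$, and so $Y\subseteq A$. The same argument with the sides exchanged now gives $Z_1$. Finally, $A\cup Z_i\leq B_i$ by Lemma \ref{dich}.
\end{proof}

Consequently, if $A\leq B_1$ is minimal, then either the free amalgam is in $\Cbar_\mu$ or $B_1=A\cup Z_1$ embeds self-sufficiently in $B_2$ over $A$. By induction along a chain of minimal extensions, $(\C_\mu,\leq)$ is an amalgamation class. Also, if $A$ is closed in $B_1$, the free amalgam is always in $\Cbar_\mu$.

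\subsection{Generic structures and their geometries}

Let $M\in\Cbar_\mu$ be the generic structure of $(\C_\mu,\leq)$. It is countable and has the \textit{extension property}: if $A\leq M$ and $A\leq B\in\C_\mu$, then $B$ embeds self-sufficiently in $M$ over $A$. In particular $M$ has infinite dimension.

We use Pillay's form \cite{Pi} of the definition of CM-triviality. It says that whenever $A\subseteq B$ are algebraically closed in $T^{eq}$ and $\acl(\bar cA)\cap B=A$, we have $\Cb(\bar c/A)\subseteq\acl(\Cb(\bar c/B))$.

\begin{thm}\label{sm}
Under Assumption \ref{ass}, with $\mu\geq2\nu$, the structure $M$ is saturated and strongly minimal, and $\acl=\cl$. Its theory is CM-trivial and interprets no infinite group.
\end{thm}

\begin{proof}
\step{Step 1:} If $N\equiv M$, $A\leq N$ and $A\leq B\in\C_\mu$ is simply algebraic, then $B$ embeds self-sufficiently in $N$ over $A$.

Fix an msa $Y\leq Z$ and an embedding of $Y$ in $M$, and put $E=M\otimes_YZ$. We first show that $E\notin\Cbar_\mu$. For each finite $A\leq M$ containing $Y$ we have $A\cup Z\leq E$, by Lemma \ref{dich}. If $E$ were in $\Cbar_\mu$, the extension property would give a copy of $Z$ in $M$ meeting $A$ only in $Y$. Repeating with larger $A$ would give infinitely many disjoint copies.

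So $E$ has more than $\mu(Y_1,Z_1)$ disjoint copies of some $Z_1$ over $Y_1$. One of these, $Z_1'$, has $Z_1'\setminus Y_1$ disjoint from $M$. This follows from Lemma \ref{dich} if $Y_1\subseteq M$, and from Lemma \ref{split} otherwise. Hence $Z_1'\subseteq Z$, which leaves finitely many possibilities for the type of $(Y_1,Z_1)$.

Now $M\otimes_YZ$ is interpretable in $M$, uniformly in the parameters $Y$. So one sentence says that, for every embedding of $Y$, one of these finitely many bounds fails in the amalgam. This sentence holds in $N$. Thus $N\otimes_AB\notin\Cbar_\mu$, and Lemma \ref{amal} gives the embedding.

\step{Step 2:} In any $N\equiv M$ we have $\cl(X)\subseteq\acl(X)$.

For finite $X$, the set $X^*$ is finite and invariant over $X$ in all elementary extensions, so it is algebraic over $X$. Each point of $\cl(X)$ is reached from $X^*$ by a chain of simply algebraic extensions. So consider one such extension $A\leq A\otimes_YZ\leq N$. Every conjugate $Z'$ of $Z$ over $A$ is a copy of $Z$ over $Y$ with $A\cup Z'$ self-sufficient. By Lemma \ref{dich}, two of the sets $Z'\setminus Y$ are equal or disjoint. So there are at most $\mu(Y,Z)$ of them.

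\step{Step 3:} Strong minimality.

Let $N,N'\equiv M$ be $\omega$-saturated. We claim that the isomorphisms between finite self-sufficient subcomplexes of $N$ and $N'$ form a back-and-forth system. It suffices to extend them along minimal extensions. Step 1 handles the simply algebraic ones. To add a single point to $A\leq N'$, choose $b\notin\acl(A)$. By Step 2, $d(Ab)=d(A)+1$, so $A\cup\{b\}\leq N'$ by (\ref{tame}).

It follows that, for finite $A\leq N$, all points outside $\cl(A)$ have the same type over $A$. With Step 2, this shows that the theory is strongly minimal and $\acl=\cl$. Since $M$ has infinite dimension, it is saturated.

\step{Step 4:} CM-triviality.

We first prove the following for finite-dimensional closed sets.
\begin{enumerate}
\item[($*$)] If $F_1,F_2$ are independent over $F_1\cap F_2$, then $F_1\cap F_3$ and $F_2\cap F_3$ are independent over $F_1\cap F_2\cap F_3$.
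\end{enumerate}
Take traces. By (\ref{tame}) and (\ref{trace}), $B_1\cup B_2\leq M$. So $(B_1\cap B_3)\cup(B_2\cap B_3)\leq M$. Equating $d$ and $\delta$ on this subcomplex gives ($*$).

Next, every imaginary $e=f(\bar a)$ is interalgebraic with a finite-dimensional closed set (compare \cite{Yo}). Let $\bar a,\bar b,\bar c$ be independent realizations of the same strong type over $e$. Apply ($*$) to $\cl(\bar a\bar b)$, $\cl(\bar a\bar c)$ and $\cl(\bar b\bar c)$. It shows that $\bar b$ and $\bar c$ are independent over $D=\cl(\bar a)\cap\cl(\bar b\bar c)$. So $e$ is algebraic over $D$. Conversely $D$ is algebraic over $e$, as $\bar a$ and $\bar b\bar c$ are independent over $e$.

By this and $\omega$-stability, it suffices to check CM-triviality for finite-dimensional closed sets $A\subseteq B$ with $\cl(\bar cA)\cap B=A$. Let $D\subseteq B$ be the closed set interalgebraic with $\Cb(\bar c/B)$. Apply ($*$) to $B$, $\cl(\bar cD)$ and $\cl(\bar cA)$. It shows that $\bar c$ is independent from $A$ over $A\cap D$, as required.

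\step{Step 5:} There are no infinite groups.

We use the configuration from Section 4.2 of \cite{EH}. Suppose a group of rank $g>0$ is interpretable over a finite-dimensional closed set $K$, and take independent generics $a_1,a_2,a_3$. For $i\leq3$ let $F_i$ be the closed set corresponding to $K\cup\{a_j:j\neq i\}$. Let $F_4$ correspond to $K\cup\{a_1^{-1}a_2,a_1^{-1}a_3\}$. Over $K$, each $F_i$ has dimension $2g$, any two span dimension $3g$ and meet in dimension $g$, and any three meet in $K$.

Take traces and measure $\delta$ over $B\cap K$. Both $B_1\cup B_2$ and $B_1\cup B_2\cup B_3$ have value $3g$, so two applications of (\ref{tame}) show that they are self-sufficient. Hence so is $B_4\cap(B_1\cup B_2\cup B_3)$. This has value $3g$ by inclusion-exclusion, but it lies in $F_4$, which has dimension $2g$ over $K$. This is a contradiction.
\end{proof}

\section{Non-classifiability of the strongly minimal set geometries}

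We regard a countably infinite geometry as a structure on $\omega$, with a relation for the independent tuples of each length. Our main result is:

\begin{thm}\label{main}
Let $n\geq2$. To each graph $H$ on $\omega$ one can assign a countable saturated strongly minimal structure $M_H$ so that the following hold.
\begin{enumerate}
\item[(a)] $M_H$ is CM-trivial and interprets no infinite group. Its geometry is $n$-flat, and no localization over a finite set is $(n+1)$-flat.
\item[(b)] $H\cong H'$ iff $G(M_H)\cong G(M_{H'})$ iff $G(M_H)$ and $G(M_{H'})$ are locally isomorphic.
\item[(c)] The map $H\mapsto G(M_H)$ is Borel.
\end{enumerate}
There is also a strongly minimal structure in a finite language satisfying (a).
\end{thm}

\begin{proof}
We first construct a structure from a non-empty countable simple graph $\Gamma$ with no isolated vertices and a colouring $h:\Gamma\to\{1,\ldots,6\}$. Each edge of $\Gamma$ is given an orientation and is called an \textit{arc}. The blocks will be $n$-dimensional simplices of positive weight. The main point is that every minimal failure of flatness of a certain size comes from a block, so the geometry can see how the blocks fit together. Put
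\[D=2n+1,\qquad b=24n^5D^3,\qquad a=2nb,\qquad m=na-2b.\]

\step{Step 1:} The language and the weights.

For $0\leq i\leq6$ there is a symbol $V_i$ of arity $a+i+1$ with $\sigma(V_i)=\delta(V_i)=-1$. Its cells are called \textit{corners} of colour $i$, and their only faces are points.

For each arc $uv$ there is a block symbol $P_{uv}(\bar x,\bar y,\bar z_1,\ldots,\bar z_{n-1})$. It has the $n+1$ corners $V_{h(u)}(\bar x)$, $V_{h(v)}(\bar y)$ and $V_0(\bar z_j)$. It also has $n+1$ edges. Each edge omits one of the $n+1$ tuples and has the other $n$ corners as faces. The edge omitting $\bar y$ is $R_u(\bar x,\bar z_1,\ldots,\bar z_{n-1})$, where the symbol $R_u$ depends only on the vertex $u$. The edge omitting $\bar x$ is $R_v(\bar y,\bar z_1,\ldots,\bar z_{n-1})$. The edge omitting $\bar z_j$ has a symbol $R_{uv,j}$ which is used nowhere else.

Writing $c$ for the sum of the colours of the corners of a cell, we give the weights
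\[\text{edges: }\ \sigma=-b,\ \ \delta=-2b-c;\qquad\quad\text{blocks: }\ \sigma=-1,\ \ \delta=1+(n-1)c.\]
Put $\theta=1$ for all blocks.

The edges of a block have distinct symbols, and any two of these symbols determine the block symbol. Any two of its edges contain all its points. Hence two distinct edges lie in at most one block, and \ref{ass}(iii) holds. All relations have negative $\sigma$-weight. This gives \ref{ass}(i), and shows that admissible subcomplexes are induced. So an admissible subcomplex with two edges of a block contains the block, which is \ref{ass}(ii).

\step{Claim 1:} Let $W=A_1\cup A_2\cup U$ be a finite extension of $A_1$, where $A_1,A_2\preceq E$. Suppose every block not in $W$ has at most $n-1$ edges in $U$ and at least one edge outside $W$. Then $W$ is tame.

\smallskip

A corner has at most $a+7\leq Db$ points. From the definition of admissibility we get:
\begin{enumerate}
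\item[($\dagger$)] If $A\preceq E$ and $\V$ is a set of $s$ corners, then at most $Ds$ edges outside $A$ have all their corners in $A\cup\V$.
\end{enumerate}
Take $A=\emptyset$ here. Some corner in $\V$ lies on at most $nD$ of the edges with corners in $\V$. A block through this corner is determined by two of its edges through the corner. By induction on $s$, at most $(nD)^2s$ blocks have all their corners in $\V$.

Let $W'$ be a finite extension of $W$ with $e$ new edges and $p$ new blocks. Let $\V$ be the set of corners of the new edges, so $|\V|\leq ne$. A new block with at least two new edges has all its corners in $\V$. Any other new block has exactly one new edge, and so has an edge in $A_1$ or $A_2$. In both cases the block has all its corners in $A_j\cup\V$ for some $j\in\{1,2\}$.

Fix $j$ and consider the new blocks of this kind. By ($\dagger$) they have at most $Dne$ edges outside $A_j$ in total, and these edges have at most $Dn^2e$ corners. Each of the blocks has at least two edges outside $A_j$, so all its corners are among these. There are therefore at most $n^4D^3e$ such blocks, and $p\leq2n^4D^3e$.

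The difference $\delta-\sigma$ is $0$ on points and corners, at most $-b$ on edges, and at most $12n$ on blocks. Thus
\[\delta(W'/W)-\sigma(W'/W)\leq-be+12np\leq0.\]
If $W$ is not admissible, choose $W'$ admissible with $\sigma(W'/W)<0$. Then $\delta(W'/W)<0$. \hfill$\Box_{Claim}$

\medskip

Taking $A_1=A_2$ and $U$ thin gives \ref{ass}(iv), because $1\leq n-1$ and $2<n+1$. So Section \ref{sec2} applies. Put $\mu=\max(2\nu,(n+1)(a+7))$, and let $M$ be the generic structure. Theorem \ref{sm} applies to $M$. If $B_1,\ldots,B_n$ are traces of closed sets, Claim 1 applies with $A_1=A_2=B_1$ and $U=B_2\cup\cdots\cup B_n$. So $G(M)$ is $n$-flat.

\step{Step 2:} The complex generated by a block.

Let $P$ be a block with edges $e_0,\ldots,e_n$. Direct computation, using $a=2nb$, gives
\[\delta([v])=a+i\ \text{ for a corner $v$ of colour $i$},\qquad\delta([e_j])=m,\qquad\delta([P])=m+1.\]
Also $\sigma\geq0$ on subcomplexes of $[P]$, and $[e_j]\preceq[P]$ since $a\geq nb+1$. A proper admissible subcomplex of $[P]$ has at most one edge. So all non-empty admissible subcomplexes have $\delta>0$, and all admissible proper extensions of $[e_j]$ have $\delta>m$. Thus $[P]\in\C$, and $\emptyset$ and the $[e_j]$ are closed in $[P]$. As $[P]$ has at most $(n+1)(a+7)$ points, it lies in $\C_\mu$.

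Now fix a finite $A\leq M$ and put $K=\cl(A)$. Every localization of $G(M)$ over a finite set is a localization over such a $K$. Call a block $P$ of $M$, and each of its edges, \textit{free} if $A\cap[P]=\emptyset$ and $A\cup[P]\leq M$. By Lemma \ref{amal} the disjoint union of $A$ and $[P]$ is in $\C_\mu$. So there are free blocks with every block symbol.

A \textit{frame} is a family of closed sets $F_0,\ldots,F_n$, each of dimension $m$ over $K$, such that
\[\bigcap_iF_i=K\qquad\text{and}\qquad\Delta(F_0,\ldots,F_n)<d\Big(\bigcup_iF_i\Big).\]
Its \textit{corners} are the sets $\bigcap_{j\neq i}F_j$. The \textit{colour} of such a corner is its dimension over $K$, minus $a$. These notions depend only on the localized geometry.

\step{Claim 2:} The frames are exactly the families $F_i=\cl(A\cup[e_i])$, where $e_0,\ldots,e_n$ are the edges of a free block. The corners of the frame are the closures over $A$ of the corners of the block, and have the same colours.

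\smallskip

Suppose $P$ is free. The $A\cup[e_i]$ are closed in $A\cup[P]$. By Lemma \ref{meet}, $F_S=\cl(A\cup\bigcap_{i\in S}[e_i])$. This identifies the corners and gives $\bigcap_iF_i=K$. It also gives
\[\Delta(F_0,\ldots,F_n)-d(A)=\delta\Big(\bigcup_i[e_i]\Big)=m+1-\delta(P)\leq m,\]
where $\delta(P)$ is the weight of the single cell $P$. The union of the $F_i$ has dimension $m+1$ over $A$, so we have a frame.

Conversely, take traces $B_i$ of a frame, with $A\subseteq B$. By (\ref{tame}) and (\ref{trace}), $W=\bigcup_iB_i$ is not tame. Apply Claim 1 to $B_0$, $B_1$ and $U=B_2\cup\cdots\cup B_n$. It shows that some block $P\notin W$ has all its edges in $W$. Each $B_i$ then contains exactly one edge $e_i$ of $P$.

As $B$ is induced, $P\in B$, and so $[P]\not\subseteq F_i$. The set $[P]$ is thin, since any other block has at most one edge in it. So $B_i\cup[P]$ is tame, and
\[1\leq d([P]/B_i)\leq\delta([P]/B_i)=m+1-\delta([P]\cap B_i).\]
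But $[P]\cap B_i$ is an admissible subcomplex of $[P]$ containing $[e_i]$. By Step 2 it must equal $[e_i]$, and equality holds throughout. Hence $B_i\cup[P]\leq M$.

Intersecting over $i$ gives $(B\cap K)\cup[P]\leq M$, and this union is disjoint because $\bigcap_i[e_i]=\emptyset$. So $d([P]/A)=m+1$, and $P$ is free by (\ref{tame}). Finally $\cl(A\cup[e_i])=F_i$, by comparing dimensions. \hfill$\Box_{Claim}$

\medskip

Since frames exist for every $A$, the structure $M$ satisfies (a). If $\Gamma$ is a single arc, the language is finite. This proves the last sentence of the theorem.

\step{Claim 3:} A free edge is determined by the closures over $A$ of its corners.

\smallskip

Let $e,e'$ be free edges whose corners have the same closures $X_1,\ldots,X_n$ over $A$. Take traces $B_j$ of the $X_j$, with $A\cup[e]\cup[e']\subseteq B$. Put $W_0=A\cup[e]$ and $W_j=W_{j-1}\cup B_j$. We show inductively that $W_j\leq M$. The intersection $W_{j-1}\cap B_j$ is self-sufficient and spans $X_j$. So $\delta(W_j/W_{j-1})=0$, and Lemma \ref{ss}(i) applies.

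Thus $W_n$ is induced. It contains the points of $e'$, so $e'\in W_n$. But $e'$ lies in no $B_j$, since it has dimension $m>a+6$ over $A$. So $e'\in[e]$, and $e'=e$. \hfill$\Box_{Claim}$

\step{Step 3:} Recovering $\Gamma$ up to bisimulation.

We define a coloured graph $\Lambda$ from the localized geometry. Consider a frame with corners $X,Y,Z_1,\ldots,Z_{n-1}$, listed in any order in which the $Z_j$ are those of colour $0$. We make $(X,\bar Z)$ and $(Y,\bar Z)$ vertices of $\Lambda$, give them the colours of $X$ and $Y$, and join them.

By Claims 2 and 3, a vertex $(X,\bar Z)$ determines a unique free edge $e$, whose symbol is $R_u$ for some $u\in\Gamma$. Put $\pi(X,\bar Z)=u$. The map $\pi:\Lambda\to\Gamma$ is surjective, and preserves colours and adjacency.

Moreover, $\pi$ maps the neighbours of $(X,\bar Z)$ \textit{onto} the neighbours of $u$. Indeed, let $v$ be adjacent to $u$, and let $P$ be a block for the arc between them. Then $A\cup[e]$ embeds self-sufficiently in the disjoint union of $A$ and $[P]$, which is in $\C_\mu$. By the extension property, $e$ is an edge of a free block with this symbol.

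Now suppose $\Gamma$ and $\Gamma'$ give locally isomorphic geometries. We obtain an isomorphism $f:\Lambda\to\Lambda'$. Put $\pi(\lambda)\sim\pi'(f(\lambda))$ for all $\lambda\in\Lambda$. Then $\sim$ is a \textit{bisimulation}: every vertex of either graph is related to some vertex of the other, related vertices have the same colour, and if $u\sim u'$ then each neighbour of one is related to a neighbour of the other.

\step{Step 4:} The choice of $\Gamma$.

We use a tree of finite tuples, as in \cite{FS}. Code the quantifier-free types of finite tuples in graphs by distinct positive integers. Given $H$, start with the tree $\omega^{<\omega}$, whose vertices we call \textit{main}. From each main vertex $s$ hang a path whose length is the code of the type of $s$ in $H$. Orient all arcs away from the root. Colour each vertex by its depth modulo $3$ and by whether it is main. This defines $\Gamma_H$, and $M_H$ is the resulting structure.

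If $H\cong H'$, then $\Gamma_H\cong\Gamma_{H'}$, preserving colours and orientations. The languages, the weights and the functions $\nu$ and $\mu$ then correspond. So $M_H\cong M_{H'}$ after renaming symbols, and the geometries are isomorphic.

Conversely, suppose the geometries are locally isomorphic, and take a bisimulation $\sim$ from Step 3. The colours distinguish children from parents. So related main vertices have hanging paths of the same length, and hence the same quantifier-free type. In particular the roots are related. If $s\sim s'$ are main, each one-point extension of either is related to a one-point extension of the other. This is a back-and-forth system, so $H\cong H'$. This proves (b).

For (c), the statement that a given integer is a bound in Lemma \ref{split} is a first-order consequence of a set of axioms computable from $H$. So $\nu$, $\mu$ and $\C_\mu$ are arithmetical in $H$, uniformly. The same then holds for the usual construction of the generic structure by enumerating extension problems, and for its dimension function.
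\end{proof}

\section{Further geometries}

\subsection{Embedding locally sparse structures}

Let $R$ be a single $\ell$-ary symbol, holding only of tuples of distinct elements, and call its cells edges. Write $v(S)$ and $e(S)$ for the numbers of points and edges of $S$. For $0<\varepsilon<1$, a finite $R$-structure is \textit{$(\varepsilon,k)$-sparse} if
\[v(S)-e(S)\geq\varepsilon\,v(S)\]
for every subcomplex $S$ with at most $k$ edges. The whole structure may have far more edges than points, in which case it cannot occur in Hrushovski's original construction.

\begin{thm}\label{sparse}
Let $n\geq2$, $r\geq0$ and $t\geq1$ be integers with $\varepsilon t\geq r$. Let $C_1,C_2,\ldots$ be a finite or infinite sequence of finite $R$-structures, where $C_i$ is $(\varepsilon,k_i)$-sparse and $k_i\geq(n+2)t$. If the sequence is infinite, assume $k_i\to\infty$.

Then there is a saturated, CM-trivial, $n$-flat strongly minimal structure $M$, interpreting no infinite group, such that each $C_i$ is an induced substructure of the $R$-reduct of $M$. For $X\subseteq C_i$,
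\[d(X)=\min\big(\{r\}\cup\{v(S)-e(S):X\subseteq S\subseteq C_i,\ v(S)\leq t\}\big).\]
If $r=0$ then $M$ is flat. If the sequence is finite then so is the language.
\end{thm}

\begin{proof}
By adding isolated points we may assume $v(C_i)>\max(t,\ell)$. For each $i$ introduce a block symbol $P_i$, whose variables are indexed by the points of $C_i$ and whose edges are those of $C_i$. Put $\sigma(R)=0$, $\delta(R)=-1$ and
\[\sigma(P_i)=t-v(C_i),\qquad\delta(P_i)=r-v(C_i)+e(C_i),\qquad\theta(P_i)=k_i-3t.\]
Thus $\sigma([P])=t$ and $\delta([P])=r$ for every block $P$. Write $k_P=k_i$ if $P$ has symbol $P_i$.

By sparsity, for $j\leq2t$ a set of $j$ points of a block carries at most $j$ of its edges. If $P\notin A\preceq E$, then $\sigma([P]\setminus A)\geq0$. So $P$ has at most $t$ points in $A$, and hence at most $t\leq\theta(P)$ edges in $A$. Parts (i)--(iii) of Assumption \ref{ass} follow.

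\step{Claim:} Let $W$ be a finite extension of an admissible subcomplex of $E$. If every block $P\notin W$ has at most $k_P-2t$ edges in $W$, then $W$ is tame.

\smallskip

Let $\P$ be a finite set of blocks not in $W$, and $W'=W\cup[\P]$. We show by induction on $|\P|$ that
\begin{equation}\label{dom}
\delta(W'/W)\leq\varepsilon\,\sigma(W'/W).
\end{equation}
Suppose $\P\neq\emptyset$. For a point $x$ of $[\P]$, let $n_x$ be the number of blocks in $\P$ containing it. Then $0\leq\sigma([\P])=t|\P|-\sum_x(n_x-1)$, so $\sum_{n_x\geq2}n_x\leq2t|\P|$. Hence some $P\in\P$ shares at most $2t$ points, and so at most $2t$ edges, with the other members of $\P$.

Put $W''=W\cup[\P\setminus\{P\}]$ and $S=[P]\cap W''$. Then $S$ has at most $k_P$ edges, so
\[\delta(W'/W'')=r-\delta(S)\leq r-\varepsilon v(S)\leq\varepsilon(t-v(S))=\varepsilon\,\sigma(W'/W'').\]
This completes the induction.

A finite extension of $W$ minimizing $\sigma$ can be taken to have the form $W\cup[\P]$, since removing other new points and edges does not increase $\sigma$. So (\ref{dom}) proves the claim. \hfill$\Box_{Claim}$

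\medskip

The Claim gives \ref{ass}(iv). The admissible subcomplexes of $[P_i]$ are $[P_i]$ itself and those with at most $t$ points. So $[P_i]\in\C$, and its dimension function is the one in the statement.

Next we choose $\mu$. Fix an msa $Y\leq Z$. If $Z$ contains a block, then $[P_i]$ has at most one copy of $Z$ over a given $Y$. Otherwise fix $j>v(Y)/\varepsilon$. The union of $j$ disjoint copies has at least $j$ points, at most $j\,e(Z)$ edges, and predimension $\delta(Y)\leq v(Y)$. This contradicts sparsity once $k_i\geq j\,e(Z)$, which holds for all but finitely many $i$ if the sequence is infinite. So the number of disjoint copies in $[P_i]$ is bounded independently of $i$. We may therefore choose $\mu\geq2\nu$ with every $[P_i]$ in $\C_\mu$.

Let $M$ be the generic structure. Theorem \ref{sm} applies, and each $[P_i]$ embeds self-sufficiently in $M$. A block outside a union of $n$ traces has at most $nt\leq k_P-2t$ edges in it. So $M$ is $n$-flat, by the Claim.

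Finally, suppose $r=0$. Two blocks share at most $2t$ points, so $[P]$ is tame for every block $P$ of $M$. Hence $[P]\subseteq\cl(\emptyset)$. Take traces $B_i\subseteq B$ of any finite family of closed sets. Every block of $B$ lies in each $B_i$, and every other block has at most $t$ edges in $B$. So $\bigcup_iB_i$ is tame, and $M$ is flat.
\end{proof}

\subsection{Planes of large girth}

A \textit{cycle} of length $j\geq2$ in a $3$-uniform hypergraph is a cyclic sequence of $j$ distinct points and $j$ distinct triples, alternating, in which consecutive terms are incident. The \textit{girth} is the least length of a cycle. If the girth exceeds $2$, the triples are the non-trivial lines of a geometry of dimension at most $3$, which we call the \textit{plane} of the hypergraph.

\begin{cor}\label{planes}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] The plane of any finite $3$-uniform hypergraph of girth greater than $6(n+2)$ embeds in the geometry of a CM-trivial, $n$-flat strongly minimal set which has a finite language and interprets no infinite group.
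\item[(ii)] There is a CM-trivial, $n$-flat strongly minimal set interpreting no infinite group whose geometry embeds in no projective geometry over a field.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Order each triple arbitrarily. If the girth exceeds $k$, a subcomplex $S$ with at most $k$ edges is a forest. If it has $c$ components, then $v(S)=2e(S)+c$. So the hypergraph is $(\frac12,k)$-sparse. Apply Theorem \ref{sparse} with $r=3$, $t=6$ and $k=6(n+2)$.

For a forest, $v(S)-e(S)=e(S)+c$. This equals $1$ only for a point, and $2$ only for two points or a single triple. So $d$ is the dimension function of the plane.

(ii) For each $k$, the standard random construction with deletion gives $\gamma>0$ and hypergraphs of girth greater than $k$ with $N$ points and at least $N^{1+\gamma}$ triples, for all large $N$. Their subhypergraphs give at least $2^{N^{1+\gamma}}$ different planes on $N$ labelled points.

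By \cite{RBG}, a list of $p$ polynomials of degree at most $3$ in $w$ variables over a field has at most $\binom{3p+w}{w}$ zero-patterns. Apply this to the $3\times3$ minors of a $3\times N$ matrix. It shows that only $2^{O(N\log N)}$ of the planes are representable over a given algebraically closed field.

Representability of a finite geometry over an algebraically closed field depends only on the characteristic. So we can choose $C_i$ of girth greater than $6(n+2)+i$ whose plane is not representable in the $i$-th characteristic, in some list of all characteristics. Now apply Theorem \ref{sparse} to this sequence, as in (i).
\end{proof}

\subsection{Incidence bounds}

A relation $R\subseteq U\times V$ has the \textit{strong Erd\H{o}s--Hajnal property} if there is $c>0$ such that any finite $X\subseteq U$ and $Y\subseteq V$ have subsets $X',Y'$ of proportion at least $c$ with $X'\times Y'$ contained in or disjoint from $R$. Every relation definable in a distal structure has this property \cite{CS1}.

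\begin{thm}\label{incidence}
Let $s\geq2$ and $\eta>0$. There are a flat strongly minimal structure $M$ and a definable $R\subseteq M^s\times M^s$ with the following properties.
\begin{enumerate}
\item[(a)] For some $s'$, any $s$ distinct tuples on either side have fewer than $s'$ common neighbours.
\item[(b)] For arbitrarily large $q$ there is $X\subseteq M^s$ with $|X|=q$ and $|R\cap X^2|\geq q^{2-1/s-\eta}$.
\item[(c)] $R$ fails the strong Erd\H{o}s--Hajnal property. Hence no model of ${\rm Th}(M)$ has a distal expansion.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $1<\alpha<\min(2,1+s\eta)$, and put $\varepsilon=1-1/\alpha$ and $k_i=i+s+3$. On a set $C$ of $N$ points, make each $2s$-tuple of distinct points an edge, independently with probability $N^{-\alpha}$. For fixed $i$, each of the following has probability tending to $1$ as $N\to\infty$.
\begin{itemize}
\item $C$ is $(\varepsilon,k_i)$-sparse. Indeed, the expected number of sets of $j$ edges on $w<\alpha j$ points is $O(N^{w-\alpha j})$.
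\item $C$ has at least $\frac12N^{2s-\alpha}$ edges.
\item Any two subsets of $C^s$ of size at least $N^s/i$ are joined by an edge. For large $N$ the probability of failure is at most $4^{N^s}\exp(-N^{2s-\alpha}/2i^2)$, and $2s-\alpha>s$.
\end{itemize}
Choose $C_i$ with these properties and with sizes tending to infinity. Apply the construction in Theorem \ref{sparse} with $r=0$, $t=1$ and $n=2$. The sets $X=C_i^s$ give (b).

For (a), let $\bar a_1,\ldots,\bar a_s$ be distinct tuples on one side, contained in a finite $A\leq M$. Let $\bar b$ be a common neighbour not contained in $A$. Add to $A$ the points of $\bar b$ and the $s$ edges joining it to the $\bar a_j$. The added cells form a thin set, as $\theta\geq s$, and their total weight is at most $0$. By (\ref{tame}), $\bar b$ is algebraic over $A$. So there are finitely many common neighbours, and saturation makes the bound uniform.

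Finally, for large $i$, no pair of subsets of $C_i^s$ of proportion at least a fixed $c>0$ is complete, by (a). No such pair is without edges, by the choice of $C_i$. The $C_i$ occur in every model of the theory, so (c) follows.
\end{proof}

\end{document}
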